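\documentclass{amsart}
\usepackage{amssymb,esint}
\usepackage[hmarginratio={1:1},textwidth=450pt]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\vp}{\varphi}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Ve}{V^{\epsilon}}
\newcommand{\lam}{\lambda_{\epsilon}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[Second order regularity for the Orlicz--Laplace equation]{A short proof of local second order regularity for the Orlicz--Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve $-\dv\big(\frac{\vp'(|\nabla u|)}{|\nabla u|}\nabla u\big)=f$ with $f$ bounded. Karppinen and Sarsa proved a local $W^{1,2}$-estimate for $\frac{\psi'(|\nabla u|)}{|\nabla u|}\nabla u$ when the Orlicz function $\psi$ is close to $\vp$. We give a short proof in which the equation is never regularized. It consists of applying the div--curl identity first to a truncation of the field and then to the field itself. The proof also replaces their assumption on $\psi'/\vp'$ by a necessary and sufficient condition.
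\end{abstract}
\maketitle

\section{Introduction}

This note concerns weak solutions of the Orlicz--Laplace equation
\begin{equation}\label{eq:pde}
-\dv\Big(\frac{\vp'(|\nabla u|)}{|\nabla u|}\nabla u\Big)=f\quad\text{in }\Om,
\end{equation}
on a bounded domain $\Om\subset\R^n$, $n\ge2$, with $f\in L^\infty(\Om)$. We ask whether the vector field
\[
V_\psi(\nabla u):=\frac{\psi'(|\nabla u|)}{|\nabla u|}\nabla u
\]
has locally square integrable derivatives. Throughout, $\vp$ and $\psi$ are $C^2$-regular Orlicz functions with $(p,q)$ and $(\tilde p,\tilde q)$ growth, respectively. The definitions are recalled in Section~\ref{ssec:orlicz}.

For $p$-harmonic functions, the answer is classical for $|\nabla u|^{\frac{p-2}{2}}\nabla u$, see \cite{BI}, and for $\nabla u$ when $p<3+\frac2{n-2}$, see \cite{MW}. Dong, Peng, Zhang and Zhou \cite{DPZZ} and Sarsa \cite{S} treated $|\nabla u|^\beta\nabla u$ for $\beta>-1+\frac{(n-2)(p-1)}{2(n-1)}$. A recent preprint of Kim \cite{K} goes slightly below this threshold when $n\ge3$ and $p>2$. For Orlicz growth and $f\ne0$, the choices $\psi'(t)=\sqrt{t\vp'(t)}$ and $\psi=\vp$ were studied by Challal and Lyaghfouri \cite{CL} and by Cianchi and Maz'ya \cite{CM}, respectively.

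Karppinen and Sarsa \cite{KS} considered a general $\psi$. Their hypotheses involve the \emph{closeness function} and the \emph{ratio function}
\[
\theta(t):=\frac{t\vp''(t)/\vp'(t)}{t\psi''(t)/\psi'(t)}
\qquad\text{and}\qquad
\rho(t):=\frac{\psi'(t)}{\vp'(t)},\qquad t>0.
\]
The principal hypothesis is
\begin{equation}\label{eq:close}
s_\theta:=\sup_{t>0}\theta(t)<\frac{2(n-1)}{n-2},
\end{equation}
which is no restriction when $n=2$. Our aim is a simpler proof of their main results, \cite[Theorems 1.1 and 1.3]{KS}. Below, $B_r\subset B_{2r}$ are concentric balls and $(v)_B=\fint_Bv\,dx$ is the mean value of $v$ over $B$.

\begin{theorem}[Homogeneous problem]\label{thm:hom}
Assume \eqref{eq:close}, and let $u\in W^{1,\vp}(\Om)$ be a weak solution of \eqref{eq:pde} with $f=0$. Then $V:=V_\psi(\nabla u)$ belongs to $W^{1,2}_\loc(\Om;\R^n)$, and
\[
\int_{B_r}|DV|^2\,dx\le\frac{C}{r^2}\int_{B_{2r}}|V-(V)_{B_{2r}}|^2\,dx
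\]
whenever $B_{2r}\Subset\Om$, with $C=C(n,p,q,\tilde p,\tilde q,s_\theta)$.
\end{theorem}

A nonzero right hand side enters the estimate through the function
\begin{equation}\label{eq:g}
g:=\rho(|\nabla u|)f\quad\text{where }\nabla u\ne0,\qquad g:=0\quad\text{where }\nabla u=0.
\end{equation}

\begin{theorem}[Non-homogeneous problem]\label{thm:main}
Assume \eqref{eq:close}, and let $u\in W^{1,\vp}(\Om)$ be a weak solution of \eqref{eq:pde} with $f\in L^\infty(\Om)$. Then $V:=V_\psi(\nabla u)$ belongs to $W^{1,2}_\loc(\Om;\R^n)$ if and only if $g\in L^2_\loc(\Om)$. In that case
\begin{equation}\label{eq:main}
\int_{B_r}|DV|^2\,dx\le\frac{C}{r^2}\int_{B_{2r}}|V-(V)_{B_{2r}}|^2\,dx+C\int_{B_{2r}}g^2\,dx
\end{equation}
whenever $B_{2r}\Subset\Om$, with $C=C(n,p,q,\tilde p,\tilde q,s_\theta)$. In particular, $V\in W^{1,2}_\loc(\Om;\R^n)$ and \eqref{eq:main} holds if
\begin{equation}\label{eq:ratio}
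\sup_{0<t\le1}\rho(t)<\infty.
\end{equation}
\end{theorem}

The last assertion is \cite[Theorem 1.3]{KS}. Since $g$ vanishes on the critical set, \eqref{eq:main} implies the estimate stated there whichever value is given to $\rho(0)$. Theorem~\ref{thm:hom} is the case $f=0$, in which $g=0$. As in \cite[Corollaries 1.2 and 1.4]{KS}, Gehring's lemma then improves the exponent.

\begin{corollary}[Higher integrability]\label{cor:high}
In the setting of Theorem~\ref{thm:main}, suppose that $f=0$ or that \eqref{eq:ratio} holds. There are $\delta,C>0$, depending only on $n,p,q,\tilde p,\tilde q,s_\theta$, such that $|DV|\in L^{2+\delta}_\loc(\Om)$ and, whenever $B_{2r}\Subset\Om$,
\[
\Big(\fint_{B_r}|DV|^{2+\delta}dx\Big)^{\frac1{2+\delta}}
\le C\Big(\fint_{B_{2r}}|DV|^2dx\Big)^{\frac12}
+C\Big(\fint_{B_{2r}}|g|^{2+\delta}dx\Big)^{\frac1{2+\delta}}.
\]
\end{corollary}

The proof in \cite{KS}, the only one we know in this generality, rests on a differential inequality for $C^3$-functions. Haarala and Sarsa \cite{HS} derived that inequality from the matrix inequalities of Cordes \cite{C}. To apply it, one solves regularized Dirichlet problems and takes from \cite{CL} the $W^{2,2}$-regularity, uniform $C^{1,\alpha}$-bounds and convergence of their solutions. One then mollifies these solutions as well as $\vp$ and $\psi$, and passes to three successive limits.

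We work with $u$ itself. The only result on equation \eqref{eq:pde} that we quote is Lieberman's theorem that $\nabla u$ is continuous, which is also used in \cite{KS}. Off the critical set the equation is then locally uniformly elliptic, so the truncated field
\[
\Ve=\lam V,\qquad \lam=\Big(1-\frac{\epsilon}{|V|}\Big)_+,
\]
is a Sobolev function. Truncation amounts to replacing $\psi'$ by $(\psi'-\epsilon)_+$, which turns $\theta$ into $\lam\theta$. The one-sided condition \eqref{eq:close} therefore survives. The upper growth bound on $\psi$ does not, and the div--curl identity for $\Ve$ controls only $\lam^2|DV|^2$. This is enough, because the error term contains $|\Ve|=\lam|V|$ and so carries exactly the factor needed to absorb it.

The individual tools are not new. Combining the div--curl identity with a matrix inequality is the method of Cordes and Talenti \cite{C,T}. It is used for nonlinear fields in \cite{CM,GM,HS}, and the splitting of the Hessian along $\nabla u$ underlies \cite{S}. Cutting off near the critical set is familiar from \cite{DS,Lou}; see also \cite[Lemma 2.5]{R} for an estimate of a stress field off that set. The closest argument that we know is in \cite[Section 3]{K}, for the $p$-Laplacian with $p>2$. Kim crosses the critical set with the same truncation, after bounding a weighted Hessian by means of the differentiated equation and a covering argument. He also evaluates the div--curl identity in the same frame as we do, but for a different field, whose Sobolev regularity comes from \cite{CM}. Our observation is that the identity can be applied to the truncation itself, and that in the range \eqref{eq:close} nothing more is needed.

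Section~\ref{sec:prel} collects definitions and two standard lemmas. Section~\ref{sec:psi} comments on the assumptions, Section~\ref{sec:trunc} proves the pointwise inequality for $\Ve$, and Section~\ref{sec:proofs} completes the proofs.

\section{Preliminaries}\label{sec:prel}

We write $(DX)_{ij}=\partial_jX_i$ and $a\otimes b=ab^T$, and matrices carry the Hilbert--Schmidt norm. The letters $c$ and $C$ denote positive constants that depend only on $n,p,q,\tilde p,\tilde q,s_\theta$.

\subsection{Orlicz functions and weak solutions}\label{ssec:orlicz}

The functions $\vp,\psi\in C^1([0,\infty))\cap C^2((0,\infty))$ vanish at $0$, have positive derivatives on $(0,\infty)$, and satisfy
\[
p-1\le\nu(t):=\frac{t\vp''(t)}{\vp'(t)}\le q-1,\qquad
\tilde p-1\le\mu(t):=\frac{t\psi''(t)}{\psi'(t)}\le\tilde q-1
\]
for $t>0$, where $1<p\le q<\infty$ and $1<\tilde p\le\tilde q<\infty$. Integration gives $\psi'(t)\le\psi'(1)t^{\tilde p-1}$ for $t\le1$. Hence $V_\psi(\xi)=\psi'(|\xi|)\xi/|\xi|$, with $V_\psi(0)=0$, is continuous on $\R^n$ and vanishes only at the origin. The same holds for $V_\vp$. Away from the origin both maps are $C^1$, and with $t=|\xi|$ and $e=\xi/t$,
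\begin{equation}\label{eq:DV}
DV_\vp(\xi)=\frac{\vp'(t)}{t}\big(I+(\nu(t)-1)e\otimes e\big),\qquad
DV_\psi(\xi)=\frac{\psi'(t)}{t}\big(I+(\mu(t)-1)e\otimes e\big).
\end{equation}
These matrices are symmetric and positive definite.

The space $W^{1,\vp}(\Om)$ consists of those $u\in W^{1,1}(\Om)$ for which $\vp(|u|)$ and $\vp(|\nabla u|)$ are integrable. Such a function is a weak solution of \eqref{eq:pde} if
\begin{equation}\label{eq:weak}
\int_\Om\langle V_\vp(\nabla u),\nabla\zeta\rangle\,dx=\int_\Om f\zeta\,dx\qquad\text{for all }\zeta\in C_0^\infty(\Om).
\end{equation}
We use the following qualitative part of the $C^{1,\alpha}$-theory.

\begin{theorem}[Lieberman \cite{L}; see also {\cite[Theorem 1.1]{A}}]\label{thm:C1}
If $f\in L^\infty(\Om)$, then every weak solution $u\in W^{1,\vp}(\Om)$ of \eqref{eq:pde} belongs to $C^1(\Om)$.
\end{theorem}

From now on we fix such a solution. Then $V=V_\psi(\nabla u)$ is continuous, the set
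\[
G:=\{x\in\Om:\nabla u(x)\ne0\}=\{x\in\Om:V(x)\ne0\}
\]
is open, and \eqref{eq:weak} extends by density to $\zeta\in C^1_0(\Om)$.

\subsection{Regularity away from the critical set}

The next lemma is Nirenberg's difference quotient argument. We need no estimate from it.

\begin{lemma}\label{lem:G}
We have $u\in W^{2,2}_\loc(G)$ and $V\in W^{1,2}_\loc(G;\R^n)$. Almost everywhere in $G$,
\begin{equation}\label{eq:ae}
DV=DV_\psi(\nabla u)D^2u\qquad\text{and}\qquad\tr\big(DV_\vp(\nabla u)D^2u\big)=-f.
\end{equation}
\end{lemma}

\begin{proof}
Each point of $G$ is the center of a ball $B\Subset G$ that $\nabla u$ maps into a closed ball $K\subset\R^n\setminus\{0\}$. On $K$ we have $mI\le DV_\vp\le m^{-1}I$ for some $m>0$. Let $\eta\in C_0^\infty(B)$, $1\le k\le n$ and $0<|h|<\dist(\supp\eta,\partial B)$. Write $\Delta_hv(x)=(v(x+he_k)-v(x))/h$ and $w=\Delta_hu$. On $\supp\eta$,
\[
|w|\le\sup_B|\nabla u|\qquad\text{and}\qquad\Delta_h\big(V_\vp(\nabla u)\big)=A_h\nabla w,
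\]
where $A_h(x)$ is the average of $DV_\vp$ over a segment in $K$. Taking $\zeta=-\Delta_{-h}(\eta^2w)$ in \eqref{eq:weak} gives
\[
\int_B\langle A_h\nabla w,\nabla(\eta^2w)\rangle\,dx=-\int_Bf\,\Delta_{-h}(\eta^2w)\,dx\le\|f\|_{L^2(B)}\|\nabla(\eta^2w)\|_{L^2(B)}.
\]
Thus $m\|\eta\nabla w\|_{L^2}^2\le L(1+\|\eta\nabla w\|_{L^2})$ with $L$ independent of $h$. So $\eta\Delta_h\nabla u$ stays bounded in $L^2$ as $h\to0$, and $u\in W^{2,2}_\loc(B)$. The other claims follow from the chain rule and \eqref{eq:weak}, since $V_\vp$ and $V_\psi$ are $C^1$ near $K$.
\end{proof}

\subsection{The div--curl identity}

For an $n\times n$ matrix $N$, let
\[
\sigma(N):=\tr(N^2)-(\tr N)^2.
\]

\begin{lemma}\label{lem:divcurl}
If $X\in W^{1,2}_\loc(\Om;\R^n)$ and $0\le\eta\in C_0^\infty(\Om)$, then
\[
\int_\Om\eta^2\sigma(DX)\,dx\le2(1+\sqrt n)\int_\Om\eta\,|DX|\,|X|\,|\nabla\eta|\,dx.
\]
\end{lemma}

\begin{proof}
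For $Y\in C_0^\infty(\Om;\R^n)$, two integrations by parts give $\int\partial_jY_i\,\partial_iY_j\,dx=\int\partial_iY_i\,\partial_jY_j\,dx$. Hence $\int\sigma(DY)\,dx=0$. By density this holds for $Y=\eta X$, and
\[
\sigma(\eta DX+X\otimes\nabla\eta)=\eta^2\sigma(DX)+2\eta\big\langle(DX)X-(\tr DX)X,\nabla\eta\big\rangle.\qedhere
\]
\end{proof}

\section{The assumptions on $\psi$}\label{sec:psi}

\subsection{Closeness condition and ratio condition}\label{ssec:cond}

The growth conditions give $\frac{p-1}{\tilde q-1}\le\theta=\frac\nu\mu\le\frac{q-1}{\tilde p-1}$. Condition \eqref{eq:close} says exactly that
\[
\kappa:=1-(n-1)\Big(1-\frac2{s_\theta}\Big)_+>0.
\]
Every $(n-1)\times(n-1)$ matrix $S$ satisfies $(\tr S)^2\le(n-1)|S|^2$, and therefore
\begin{equation}\label{eq:kappa}
|S|^2-\Big(1-\frac2{\theta(t)}\Big)(\tr S)^2\ge\kappa|S|^2\qquad\text{for all }t>0.
\end{equation}
This is our only use of \eqref{eq:close}.

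Condition \eqref{eq:ratio} implies that $g\in L^\infty_\loc(\Om)$, because $\rho$ is continuous on $(0,\infty)$ and $\nabla u$ is locally bounded.

\subsection{An example}

Let $\vp(t)=t^p/p$ and $\psi(t)=t^{\beta+2}/(\beta+2)$. Then \eqref{eq:ratio} means $\beta\ge p-2$. The function $u=\frac{p-1}p|x_1|^{p/(p-1)}$, discussed in \cite[Remark 1.4]{MMS} and \cite[Section 3.3]{KS}, solves $\Delta_pu=1$ in the unit ball. Here $|g|=|x_1|^{(\beta+2-p)/(p-1)}$. Thus Theorem~\ref{thm:main} applies to this solution in the larger, optimal range $\beta>-1+\frac{p-1}2$.

\section{Pointwise inequality for the truncated field $\Ve$}\label{sec:trunc}

We do not yet know that $V$ is weakly differentiable across $\partial G$, so we name the candidate for its derivative. For $\epsilon>0$, set
\[
M:=DV,\qquad\lam:=\Big(1-\frac\epsilon{|V|}\Big)_+\qquad\text{in }G,
\]
extend both by zero to $\Om$, and let $\Ve:=\lam V$.

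By Lemma~\ref{lem:G}, $\Ve\in W^{1,2}_\loc(G;\R^n)$. Also, $\Ve$ vanishes on the open set $\{|V|<\epsilon\}$, which together with $G$ covers $\Om$. Hence $\Ve\in W^{1,2}_\loc(\Om;\R^n)$. Write $e=V/|V|=\nabla u/|\nabla u|$ in $G$. On $\{|V|>\epsilon\}$ we have $|V|\nabla\lam=(1-\lam)M^Te$, and elsewhere $\Ve=0$. So, almost everywhere,
\begin{equation}\label{eq:DVe}
D\Ve=
\begin{cases}
\big(\lam I+(1-\lam)e\otimes e\big)M&\text{in }\{|V|>\epsilon\},\\
0&\text{in }\{|V|\le\epsilon\}.
\end{cases}
\end{equation}
In particular, almost everywhere in $\Om$,
\begin{equation}\label{eq:conv}
|\Ve-V|\le\epsilon,\qquad|D\Ve|\le|M|,\qquad D\Ve\to M\quad\text{as }\epsilon\to0.
\end{equation}

\begin{lemma}\label{lem:point}
Assume \eqref{eq:close} and let $\epsilon>0$. Almost everywhere in $\Om$ we have $|g|\le C|M|$ and
\begin{equation}\label{eq:point}
c\,\lam^2|M|^2\le\sigma(D\Ve)+Cg^2.
\end{equation}
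\end{lemma}

\begin{proof}
Almost everywhere outside $G$ all terms vanish. Fix a point of $G$ where \eqref{eq:ae} and \eqref{eq:DVe} hold. Write $\lambda=\lam$, and evaluate $\mu,\nu,\theta,\rho$ at $t=|\nabla u|$. Traces and norms do not depend on the choice of orthonormal basis, so we may assume that $e=e_n$. By \eqref{eq:DV} and \eqref{eq:ae}, $M$ is the symmetric matrix $\frac{\psi'(t)}tD^2u$ with its last row multiplied by $\mu$. Thus
\[
M=\begin{pmatrix}S&b\\ \mu b^T&d\end{pmatrix},
\]
where $S$ is a symmetric $(n-1)\times(n-1)$ matrix, $b\in\R^{n-1}$ and $d\in\R$. Put $\tau=\tr S$. The equation in \eqref{eq:ae} reads $\frac{\vp'(t)}t\big(\sum_{i<n}u_{x_ix_i}+\nu u_{x_nx_n}\big)=-f$. Multiplied by $\rho$, it becomes
\begin{equation}\label{eq:trace}
\tau+\theta d=-g.
\end{equation}
This gives $|g|\le C|M|$, as well as
\begin{equation}\label{eq:M}
|M|^2=|S|^2+(1+\mu^2)|b|^2+\theta^{-2}(\tau+g)^2\le C\big(|S|^2+|b|^2+g^2\big).
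\end{equation}

If $|V|\le\epsilon$, then \eqref{eq:point} is trivial. Otherwise \eqref{eq:DVe} says that
\[
D\Ve=\begin{pmatrix}\lambda S&\lambda b\\ \mu b^T&d\end{pmatrix}.
\]
We expand $\sigma$ and eliminate $d$ by \eqref{eq:trace}. Then we use $\lambda\ge\lambda^2$ together with \eqref{eq:kappa}, and finally Young's inequality:
\begin{align*}
\sigma(D\Ve)&=\lambda^2\big(|S|^2-\tau^2\big)+2\lambda\big(\mu|b|^2-\tau d\big)\\
&=\lambda^2\big(|S|^2-\tau^2\big)+2\lambda\Big(\mu|b|^2+\frac{\tau^2}\theta\Big)+\frac2\theta\lambda\tau g\\
&\ge\lambda^2\big(\kappa|S|^2+2\mu|b|^2\big)-\frac{2\sqrt{n-1}}\theta\,\lambda|S|\,|g|\\
&\ge\lambda^2\Big(\frac\kappa2|S|^2+2\mu|b|^2\Big)-\frac{2(n-1)}{\kappa\theta^2}\,g^2.
\end{align*}
Since $\mu\ge\tilde p-1$, $\theta\ge\frac{p-1}{\tilde q-1}$ and $\lambda\le1$, inequality \eqref{eq:point} now follows from \eqref{eq:M}.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

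\subsection{Sobolev regularity and the Caccioppoli inequality}

\begin{proof}[Proof of Theorems~\ref{thm:hom} and~\ref{thm:main}]
If $V\in W^{1,2}_\loc(\Om;\R^n)$, then $g\in L^2_\loc(\Om)$ because $|g|\le C|M|\le C|DV|$. Conversely, suppose that $g\in L^2_\loc(\Om)$. This holds if $f=0$, and by Section~\ref{ssec:cond} it holds under \eqref{eq:ratio}.

Let $0\le\eta\in C_0^\infty(\Om)$. Integrate \eqref{eq:point} against $\eta^2$ and apply Lemma~\ref{lem:divcurl} with $X=\Ve$. Since $|D\Ve|\,|\Ve|\le\lam|M|\,|V|$, we get
\[
c\int_\Om\big(\eta\lam|M|\big)^2dx\le C\int_\Om\big(\eta\lam|M|\big)|V|\,|\nabla\eta|\,dx+C\int_\Om\eta^2g^2\,dx.
\]
The left side is finite, because $\supp\eta\cap\{|V|\ge\epsilon\}$ is a compact subset of $G$. By Young's inequality,
\[
\int_\Om\big(\eta\lam|M|\big)^2dx\le C\int_\Om|V|^2|\nabla\eta|^2\,dx+C\int_\Om\eta^2g^2\,dx.
\]
As $\epsilon\downarrow0$ we have $\lam\uparrow1$ in $G$, so $|M|\in L^2_\loc(\Om)$ by monotone convergence. Now \eqref{eq:conv} and dominated convergence show that $\Ve\to V$ and $D\Ve\to M$ in $L^2_\loc(\Om)$. Hence $V\in W^{1,2}_\loc(\Om;\R^n)$ and $DV=M$ in $\Om$.

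Letting $\epsilon\to0$ in \eqref{eq:point} gives $c|DV|^2\le\sigma(DV)+Cg^2$ almost everywhere. Integrate this against $\eta^2$ and apply Lemma~\ref{lem:divcurl} with $X=V-(V)_{B_{2r}}$. The same use of Young's inequality yields
\[
\int_\Om\eta^2|DV|^2\,dx\le C\int_\Om|V-(V)_{B_{2r}}|^2|\nabla\eta|^2\,dx+C\int_\Om\eta^2g^2\,dx.
\]
Choosing $\eta\in C_0^\infty(B_{2r})$ with $0\le\eta\le1$, $\eta=1$ on $B_r$ and $|\nabla\eta|\le2/r$, we obtain \eqref{eq:main}.
\end{proof}

\subsection{Higher integrability}

This step is the same as in \cite{KS}.

\begin{lemma}[Gehring \cite{Ge}; see {\cite[Chapter 6]{Gi}}]\label{lem:gehring}
Let $0<s<1$ and $\gamma>0$. Suppose that nonnegative functions $F\in L^1_\loc(\Om)$ and $H\in L^2_\loc(\Om)$ satisfy
\[
\fint_{B_r}F\,dx\le\gamma\Big(\fint_{B_{2r}}F^s\,dx\Big)^{1/s}+\gamma\fint_{B_{2r}}H\,dx
\]
whenever $B_{2r}\Subset\Om$. Then there are $\ell\in(1,2)$ and $\Gamma>0$, depending only on $n,s,\gamma$, such that for the same balls
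\[
\Big(\fint_{B_r}F^\ell\,dx\Big)^{1/\ell}\le\Gamma\fint_{B_{2r}}F\,dx+\Gamma\Big(\fint_{B_{2r}}H^\ell\,dx\Big)^{1/\ell}.
\]
\end{lemma}

\begin{proof}[Proof of Corollary~\ref{cor:high}]
In both cases $g\in L^\infty_\loc(\Om)$. By \eqref{eq:main} and the Sobolev--Poincar\'e inequality,
\[
\fint_{B_r}|DV|^2\,dx\le C\Big(\fint_{B_{2r}}|DV|^{\frac{2n}{n+2}}dx\Big)^{\frac{n+2}n}+C\fint_{B_{2r}}g^2\,dx.
\]
Apply Lemma~\ref{lem:gehring} with $F=|DV|^2$, $H=g^2$ and $s=\frac n{n+2}$, and put $\delta=2\ell-2$.
\end{proof}

\end{document}
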